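\documentclass[prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Superconducting gap and Raman vertex from a single screened electronic Raman spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard Raman response of a clean superconductor is examined to find out what it reveals about the gap when neither the Raman vertex nor the Fermi surface is known. The B$_{1g}$ and B$_{2g}$ spectra fix only the product of the gap distribution and the squared vertex. We prove that the screened A$_{1g}$ spectrum separates the two factors. Its values on any interval above $2\Delta_{max}$ determine the distribution of $|\Delta|$, together with the mean and the variance of the vertex at each $|\Delta|$, up to a scale factor and an additive constant. This holds at any temperature below T$_c$ and for any number of Fermi surface sheets. The only exception is a vertex whose mean does not depend on $|\Delta|$. Vertex-independent criteria for a single sheet and for a $\cos2\phi$ gap follow. At nonzero temperature the gap distribution is still determined in the presence of an unknown rational background, an unknown rational prefactor and an unknown RPA dressing. For any finite number of gap and vertex harmonics the inversion is Lipschitz stable. No measured data are analyzed.
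\end{abstract}

\maketitle

\section{Introduction}

Phase-sensitive experiments have established $d_{x^2-y^2}$ pairing in the hole-doped cuprates \cite{Tsu}, but the shape of the gap along the Fermi surface has remained under discussion. Electronic Raman scattering is well suited to this question, because the polarizations of the light select different parts of the Fermi surface \cite{RMP}. The selection is made by the Raman vertex, which is not known independently. Conclusions about the gap have therefore rested on a choice of vertex.

The theory of the pair breaking response \cite{Kle,Mon} was applied to a $d$-wave gap on one cylindrical sheet by Devereaux and Einzel \cite{Dev}. Krantz and Cardona \cite{Kra} objected that an A$_{1g}$ peak below the B$_{1g}$ peak requires several sheets. Gasparov et al.\ \cite{Gas} addressed this dispute with the single-layer compound Tl$_2$Ba$_2$CuO$_{6+\delta}$ (Tl-2201). For T$_c$=90~K they found the A$_{1g}$, B$_{2g}$ and B$_{1g}$ peaks at 350, 400 and 460~cm$^{-1}$. They also found a cubic onset in B$_{1g}$ and linear onsets in the other two components. The resemblance to multilayer cuprates was taken as qualitative support for the single-sheet $d$-wave theory.

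Other work showed how much such a comparison depends on the model. In numerical calculations the A$_{1g}$ peak can be moved anywhere up to $2\Delta_{max}$ by changing the harmonics of the gap, the band and the vertex \cite{DVZ,Wen}. Collective modes have been proposed to explain its position and intensity \cite{Ven,Mtl,Puv}. The B$_{1g}$ and B$_{2g}$ spectra have been fitted both with a modified gap and vertex \cite{LeT} and with a plain $\cos2\phi$ gap and final state interactions \cite{Chu}. Gauge-invariant and multiorbital calculations are now available \cite{Cea,Mai,Yam,Bej}, but they too proceed from an assumed vertex to the spectrum. We know of no result that identifies the gap when the vertex is unknown.

Here we prove such a result for the response function used in Refs.~\onlinecite{Dev,Kra,Gas}. The screening term contains the density response in its denominator, and the density response contains no vertex. We show that this denominator can be recovered from the spectrum and that it fixes the gap distribution. Within this theory, qualitative agreement for one choice of vertex is thereby replaced by uniqueness among all vertices and all Fermi surfaces.

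\section{MODEL}

We set $\hbar=k_B=1$ and write $x=\omega/2$ and $z=x^2$. The Fermi surface may have any number of sheets, in two or three dimensions. Its density of states element $d\sigma$ has finite total weight. The modulus of the gap, $\Delta_k$, has essential supremum $\Delta_{max}$ with $0<\Delta_{max}<\infty$. The vertex $\gamma_k$ is real, square integrable and independent of the Raman shift. No symmetry or smoothness is assumed. The response is \cite{Kle,Dev}
\begin{equation}\label{chi}
\chi=\chi_2-\frac{\chi_1^2}{\chi_0},\qquad
\chi_j(z)=\int d\sigma\,\gamma_k^j\,\Delta_k^2\int_0^\infty\! d\xi\,
\frac{\tanh(E/2T)}{E\,(E^2-z)},\qquad E^2=\xi^2+\Delta_k^2 .
\end{equation}
The second term of $\chi$ expresses charge conservation \cite{Cea,Mai}, and we keep its customary name, screening. By the spectrum we mean $\chi''(\omega)=\mathrm{Im}\,\chi(x^2+i0)$, that is, the intensity with the Bose factor removed.

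Let $\rho$ be the distribution of $\Delta_k$ on $(0,\Delta_{max}]$ with respect to $d\sigma$. Ungapped states do not contribute. Let $\bar\gamma(\Delta)$ and $v(\Delta)$ be the mean and the variance of the vertex over the states with gap $\Delta$. Then $\chi_j$ depends only on the measure $\mu_j$, where
\begin{equation}
d\mu_0=\Delta^2d\rho,\qquad d\mu_1=\bar\gamma\,d\mu_0,\qquad
d\mu_2=(\bar\gamma^2+v)\,d\mu_0 .
\end{equation}
For real constants $a\neq0$ and $\gamma_0$, the replacement
\begin{equation}\label{equiv}
\rho\to a^{-2}\rho,\qquad \bar\gamma\to a\bar\gamma+\gamma_0,\qquad v\to a^2v
\end{equation}
leaves $\chi$ unchanged. It does not alter the normalized gap distribution.

We call the screening \emph{active} if $\bar\gamma$ is not constant $\rho$-almost everywhere. In a tetragonal crystal $\bar\gamma=0$ for B$_{1g}$ and B$_{2g}$, so these components are inactive.

A \emph{simple sheet} is one tetragonal Fermi line on which the gap decreases strictly from the axis to the diagonal. We label it by an angle $\phi$ in which the density of states is uniform, with the axis at $\phi=0$ and the diagonal at $\phi=\pi/4$. On a simple sheet every nonconstant A$_{1g}$ vertex is active. Adding a B$_{1g}$ or B$_{2g}$ part does not change $\bar\gamma$, so the XX and X$'$X$'$ geometries are then active as well.

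\section{THEORETICAL RESULTS}

\noindent\textbf{Theorem 1.} \emph{Let two models at the same temperature $T\ge0$ have equal spectra on an open interval lying above $2\Delta_{max}$ of both.}

\emph{(a) If one is active, so is the other, and their triples $(\rho,\bar\gamma,v)$ are related by Eq.~(\ref{equiv}).}

\emph{(b) If they are inactive, they have the same product $v\rho$. Every finite gap distribution of bounded support, with respect to which $v\rho$ is absolutely continuous, occurs in some model with the same spectrum.}

\medskip
The proof starts from the Matsubara expansion
\[
\frac{\tanh(E/2T)}{E}=\frac2\pi\int\frac{d\nu(s)}{E^2+s^2}.
\]
For $T>0$ the measure $\nu$ has weight $2\pi T$ at each point $s=(2n+1)\pi T$, $n\ge0$. For $T=0$ it is $ds$ on $(0,\infty)$. We insert this in Eq.~(\ref{chi}), take partial fractions in $E^2$ and integrate over $\xi$. For nonreal $z$ this gives
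\begin{equation}\label{split}
\chi_j=tB_j-U_j,\qquad
B_j(z)=\int\frac{d\mu_j(\Delta)}{\sqrt{\Delta^2-z}},\qquad
U_j(z)=\int d\nu(s)\,\frac{B_j(-s^2)}{z+s^2}.
\end{equation}
Here $t=\int d\nu/(z+s^2)=(\pi/2x)\tanh(x/2T)$ with $\mathrm{Re}\,x>0$, and all roots are principal. The singularities of $B_j$ lie on the positive $z$ axis and those of $U_j$ on the negative axis. This allows the gluing argument familiar from the Wiener--Hopf method \cite{Nob}.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $\tilde B$ be analytic in $\mathbb C\setminus[0,\infty)$, real on the negative axis and $O(|z|^{-1/2})$ at infinity. If $T=0$, let it also have a finite limit $\tilde B(0)$ as $z\to0$ in $\mathrm{Re}\,z\le0$. Form $\tilde U$ from $\tilde B$ as in Eq.~(\ref{split}). If $\tilde BU_0=\tilde UB_0$ for $\mathrm{Im}\,z>0$, then $\tilde B=\kappa B_0$ with a real constant $\kappa$.}

\medskip
Every $B_j$ meets the hypotheses on $\tilde B$. The limit at zero exists by dominated convergence, since $|\Delta^2-z|\ge\Delta^2$ for $\mathrm{Re}\,z\le0$ and $\int|d\mu_j|/\Delta<\infty$.

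\emph{Proof.} We have $\mathrm{Re}\,B_0>0$ on $\mathbb C\setminus[0,\infty)$, so $\tilde B/B_0$ is analytic there. The function $U_0$ is positive for $z>0$ and has a nonzero imaginary part for nonreal $z$. Hence $\tilde U/U_0$ is analytic on $\mathbb C\setminus(-\infty,0]$. The two quotients agree in the upper half plane, and by reflection in the lower one. Together they define a function $m$ analytic on $\mathbb C\setminus\{0\}$. It is bounded at infinity, because $\sqrt{-z}\,B_0$ tends to $\int d\mu_0>0$.

For $T>0$, both $\tilde U$ and $U_0$ are analytic at $z=0$ and $U_0(0)>0$. For $T=0$, the quotient $\tilde B/B_0$ tends to $\tilde B(0)/B_0(0)$ as $z\to0$ in $\mathrm{Re}\,z\le0$. In $\mathrm{Re}\,z\ge0$ we substitute $s=|z|^{1/2}u$ and use $|e^{i\theta}+u^2|\ge(1+u^2)/\sqrt2$ for $|\theta|\le\pi/2$. Dominated convergence gives $\sqrt z\,\tilde U\to(\pi/2)\tilde B(0)$, and likewise for $U_0$. In both cases $m$ is bounded near zero, and Liouville's theorem makes it constant. $\square$

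\medskip
Next we turn to real $x>\Delta_{max}$. There
\begin{equation}\label{tail}
\chi_j=\frac{i\pi}{2}\tanh\Big(\frac{x}{2T}\Big)P_j-U_j,\qquad
P_j=\frac{B_j}{ix}=\int\frac{d\mu_j}{x^2\sqrt{1-\Delta^2/x^2}},
\end{equation}
with $P_j$ and $U_j$ real. The function $P_j$ is analytic off $[-\Delta_{max},\Delta_{max}]$. Its coefficients at infinity are nonzero multiples of the moments $\int\Delta^{2n}d\mu_j$. By the Weierstrass approximation theorem, $P_j$ determines $\mu_j$.

We now write
\begin{equation}\label{AL}
\chi_j=A_j+LP_j ,
\end{equation}
where $L$ is a known function and $A_j,P_j$ belong to a field $\mathcal F$ that contains all rational functions of $x$. The choice depends on the temperature.

For $T>0$ we take $L=i\pi\tanh(x/2T)$. The field $\mathcal F$ consists of the quotients of bounded analytic functions on the half plane $\mathrm{Im}\,x<-T$. By Eq.~(\ref{tail}), $A_j$ is the complex conjugate of $\chi_j$ on the real half line. Its continuation to $\mathrm{Im}\,x<0$ is therefore the integral (\ref{chi}) itself. For $\mathrm{Im}\,x<-T$ we have $|E^2-x^2|\ge T\max(T,E)$, so $A_j$ is bounded there. So is $P_j$.

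For $T=0$ we take $L=i\pi/2-\ln x$. The field $\mathcal F$ consists of the single-valued meromorphic functions outside a disk $|x|\le\Delta_{max}$, with the larger $\Delta_{max}$ used when two models are compared. The integral over $s$ in $U_j$ is elementary and gives
\begin{equation}\label{A0}
A_j=-\int\frac{d\mu_j}{x^2\sqrt{1-\Delta^2/x^2}}\,
\ln\frac{1+\sqrt{1-\Delta^2/x^2}}{\Delta}\ \in\mathcal F .
\end{equation}
In this case $A_j$ is real on the half line.

\medskip
\noindent\textbf{Lemma 2.} \emph{If $\sum_{j=0}^na_jL^j=0$ with all $a_j\in\mathcal F$, then every $a_j$ vanishes.}

\emph{Proof.} For $T=0$, each turn around the disk shifts $L$ by $-2\pi i$ and leaves the $a_j$ unchanged. The polynomial then has infinitely many roots, so it is zero.

For $T>0$ we clear denominators, so that the $a_j$ are bounded. Division by $L^n$ shows that $a_n$ vanishes at every pole $x=-i(2l+1)\pi T$ of $L$. The zeros $-iy_l$, $y_l\to\infty$, of a nonzero bounded analytic function in a half plane obey the Blaschke condition $\sum1/y_l<\infty$ \cite{Gar}. Here the sum diverges. Hence $a_n=0$, and the claim follows by induction. $\square$

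\medskip
In the identities below, all functions continue analytically from the real interval to the domain of $\mathcal F$. By Lemma 2 we may then replace $L$ by a free variable $X$. The response is $\chi=R(L)$, where
\begin{equation}\label{R}
R(X)=A_2+XP_2-\frac{(A_1+XP_1)^2}{A_0+XP_0}
=VX+Q-\frac{Z}{X-X_0}.
\end{equation}
Here $Q\in\mathcal F$ and
\begin{equation}\label{coef}
X_0=-\frac{A_0}{P_0},\qquad V=P_2-\frac{P_1^2}{P_0},\qquad Z=\frac{W^2}{P_0},\qquad
W=A_1-\frac{P_1}{P_0}A_0=\frac{B_1}{B_0}U_0-U_1 .
\end{equation}
The pole $X_0$ does not contain the vertex. The function $W$ is linear in $\mu_1$ and real for $x>\Delta_{max}$. By Lemma 1, $W\equiv0$ exactly when $\mu_1$ is a multiple of $\mu_0$. Thus $Z\not\equiv0$ exactly when the screening is active.

\medskip
\emph{Proof of Theorem 1.} Subtracting the complex conjugate of $\chi$ gives $2i\chi''=D(L)$, with
\[
D(X)=R(X)-R(0)\quad(T>0),\qquad D(X)=R(X)-R(X-i\pi)\quad(T=0).
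\]
For $T>0$, $R(0)$ is finite because $\mathrm{Im}\,A_0\ne0$. We mark the second model by a prime. Equality of the spectra and Lemma 2 give $D=D'$ in $\mathcal F(X)$.

(a) Suppose $Z\not\equiv0$. The only finite pole of $D$ is $X_0$ if $T>0$. If $T=0$ the finite poles are $X_0$ and $X_0+i\pi$. In either case the residue at $X_0$ is $-Z$. Comparison of the poles and residues gives $X_0'=X_0$ and $Z'=Z$, so the second model is active.

Since $\chi_0/P_0=L-X_0$, we obtain $\chi_0'/B_0'=\chi_0/B_0$. By Eq.~(\ref{split}) this reads $B_0'U_0=U_0'B_0$, and it extends to $\mathrm{Im}\,z>0$. Lemma 1 gives $\mu_0'=\kappa\mu_0$ with $\kappa>0$. Using Eq.~(\ref{equiv}) we arrange $\mu_0'=\mu_0$.

Now $Z'=Z$ means $W'=\pm W$. After reversing the sign of $\gamma'$ if necessary, $W'=W$. Lemma 1, applied to $\tilde B=B_1'-B_1$, shows that $\mu_1'-\mu_1$ is a multiple of $\mu_0$. Adding a constant to $\gamma'$, we arrange $\mu_1'=\mu_1$. The two screening terms now coincide, so $\mathrm{Im}\,\chi_2'=\mathrm{Im}\,\chi_2$ on the interval. By Eq.~(\ref{tail}), $P_2'=P_2$, and hence $\mu_2'=\mu_2$.

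(b) If $\bar\gamma$ is constant, then $\chi=\chi_2-\bar\gamma^2\chi_0$. This is the unscreened response of the measure $v\,d\mu_0$, which the spectrum determines by Eq.~(\ref{tail}). Given $\rho'$, take two sheets, each with gap distribution $\rho'/2$, and give them the vertices $\pm[d(v\rho)/d\rho']^{1/2}$. This model has $\bar\gamma'=0$ and $v'\rho'=v\rho$. $\square$

\medskip
A measured curve also contains phonons, a background and the response of the spectrometer. The vertex may be complex, and the pairs may interact in the final state. The next result allows for such effects without knowledge of their parameters. For a complex vertex, $\chi$ is the sum of the responses of its real and imaginary parts. We call it active if either part is active.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $T>0$, and let the vertex be complex and active. Suppose that one knows, on an open interval above $2\Delta_{max}$, the function}
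\begin{equation}\label{I}
I(\omega)=F(\omega)\,\mathrm{Im}\,\Phi(\chi)+G(\omega),\qquad
\Phi(w)=\frac{\alpha_1w+\alpha_2}{\alpha_3w+\alpha_4}.
\end{equation}
\emph{Here $F\not\equiv0$ and $G$ are unknown real rational functions of $\omega$. The $\alpha_i$ are unknown complex rational functions with $\alpha_1\alpha_4-\alpha_2\alpha_3\not\equiv0$. Every representation of $I$ in this form, at the same $T$ and with $2\Delta_{max}$ below the interval, is active and has the same normalized $\rho$. Moreover, $\alpha_3\equiv0$ holds either in all of these representations or in none.}

\emph{Proof.} The function $R$ still has the form (\ref{R}), with the same $X_0$. The coefficients $V$ and $Z$ are sums over the two parts of the vertex. Each part contributes a nonnegative amount for $x>\Delta_{max}$, so $Z\not\equiv0$. The vertex is not constant, so $V>0$ by the Cauchy--Schwarz inequality. Thus $R$ has degree two, with poles at $\infty$ and $X_0$. For an inactive vertex its degree would be at most one.

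Let $\bar\Phi$ be $\Phi$ with conjugated coefficients. Then $I=J(L)$, where
\[
J(X)=\frac{F}{2i}\left[\Phi(R(X))-\bar\Phi(R(0))\right]+G .
\]
By Lemma 2, $I$ determines $J$ as an element of $\mathcal F(X)$. Now $J$ is obtained from $R$ by an invertible fractional linear map with coefficients in $\mathcal F$. It therefore has the same degree as $R$, and every representation is active. The equation $J(X)=J(\infty)$ is equivalent to $R(X)=\infty$, so its only finite solution is $X_0$. Thus $I$ determines $X_0$, and $X_0$ determines $\mu_0$ up to a factor as in Theorem 1. Finally, $J(\infty)=\infty$ exactly when $\alpha_3\equiv0$. $\square$

\medskip
Theorems 1 and 2 concern exact data. Fits are made with finitely many harmonics, and for these the inversion is stable. Consider a simple sheet with $\int d\sigma=1$ and
\begin{equation}\label{harm}
\Delta(\phi)=\sum_{m=1}^Md_m\cos[(4m-2)\phi],\qquad
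\gamma(\phi)=\sum_{n=1}^Ng_n\cos4n\phi .
\end{equation}
Only $\Delta^2$ enters the response, so the sign of this expression outside $[0,\pi/4]$ is immaterial. Let $\Theta$ be a compact set of parameters $\theta=(d,g)$ for which $\Delta$ decreases strictly on $[0,\pi/4]$ and $g\ne0$. To fix the overall sign of the vertex, let $\Theta$ never contain both $(d,g)$ and $(d,-g)$.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $T>0$, and let $M$ and $N$ be arbitrary. Let $\Omega$ be a compact interval of positive length lying above $2\Delta_{max}$ for all $\theta\in\Theta$. Then there are finitely many frequencies $\omega_1,\dots,\omega_K\in\Omega$ and a constant $C$ such that}
\begin{equation}\label{lip}
|\theta-\theta'|\le C\max_{i\le K}\big|\chi''_\theta(\omega_i)-\chi''_{\theta'}(\omega_i)\big|
\qquad\text{for all }\theta,\theta'\in\Theta .
\end{equation}

\emph{Proof.} First, the spectrum on $\Omega$ determines $\theta$. In Theorem 1 the normalization of $\sigma$ forces $a=\pm1$. A decreasing gap is fixed by its distribution, and $\gamma_0=0$ because the vertex has zero mean. The sign is fixed by the choice of $\Theta$.

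Second, the derivative of the spectrum with respect to $\theta$ is injective. By Eq.~(\ref{tail}), $\chi''_\theta$ is smooth in $\theta$ near $\Theta$ for $\omega\in\Omega$. Let $\delta$ denote the derivative in some direction, and suppose that $\delta\chi''=0$ on $\Omega$. The bound on $|E^2-x^2|$ used above also shows that $\delta A_j$ and $\delta P_j$ belong to $\mathcal F$. Lemma 2 then gives
\[
\delta V\,X+\delta Q-\frac{\delta Z}{X-X_0}-\frac{Z\,\delta X_0}{(X-X_0)^2}-\delta[R(0)]=0 .
\]
Hence $\delta X_0=0$ and $\delta Z=0$. The first equation means $U_0\,\delta B_0=B_0\,\delta U_0$. Lemma 1 applies to $\tilde B=\delta B_0$ and gives $\delta B_0=\kappa B_0$. Expansion at infinity yields
\[
2n\int_0^{\pi/4}\Delta^{2n-1}\delta\Delta\,d\phi
=\kappa\int_0^{\pi/4}\Delta^{2n}d\phi
=-2n\kappa\int_0^{\pi/4}\Delta^{2n-1}\phi\,\partial_\phi\Delta\,d\phi,\qquad n\ge1 .
\]
The last step is an integration by parts with $\Delta(\pi/4)=0$. Polynomials in $\Delta^2$ are dense in the continuous functions on $[0,\pi/4]$, so $\delta\Delta=-\kappa\phi\,\partial_\phi\Delta$. By analyticity this holds for all real $\phi$. The left side is periodic, which forces $\kappa=0$ and $\delta\Delta=0$.

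Now $\delta Z=0$ reduces to $W\delta W=0$, so $\delta W=0$. But $\delta W$ is the function $W$ of the vertex $\delta\gamma$. By Lemma 1, $\delta\gamma$ is constant, and therefore zero.

The remaining step is the standard compactness argument of inverse problems \cite{Bou,Alb}. Take a sequence $\omega_i$ dense in $\Omega$. If the theorem fails, then for each $K$ there are $\theta_K\neq\theta_K'$ for which the maximum in Eq.~(\ref{lip}) is less than $|\theta_K-\theta_K'|/K$. Along a subsequence, $\theta_K$, $\theta_K'$ and the unit vector along their difference all converge. The two limit points have equal spectra, so they coincide by the first step. The derivative of the spectrum along the limiting unit vector then vanishes on $\Omega$. This contradicts the second step. $\square$

\medskip
Table~\ref{t1} collects these results.

\section{DISCUSSION}

The way in which screening exposes the gap can be seen on the real axis. For $x>\Delta_{max}$ the ratio $c=P_1/P_0$ is real and $\chi_1=c\chi_0+W$. It follows that
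\begin{equation}
\chi''=\frac\pi2\tanh\Big(\frac{\omega}{4T}\Big)\left[V+\frac{P_0W^2}{|\chi_0|^2}\right].
\end{equation}
At $T=0$, expansion of Eqs.~(\ref{tail}) and (\ref{A0}) in $1/x^2$ gives
\begin{equation}\label{asym}
\chi''=\frac{2\pi}{\omega^2}\int\! d\mu_0\,
\left[\mathrm{Var}\,\gamma+
\frac{\mathrm{Cov}(\gamma,\ln\Delta)^2}{\ln^2(\omega/\bar\Delta)+\pi^2/4}\right]+O(\omega^{-4}).
\end{equation}
The averages are taken with the normalized weight $\Delta^2d\sigma$, and $\ln\bar\Delta$ is the average of $\ln\Delta$. The vertex sets the two amplitudes in Eq.~(\ref{asym}). The energy $\bar\Delta$ belongs to the gap alone. Theorem 1 extends this separation from one number to the whole distribution.

No such separation exists in the unscreened components. Consider the anisotropic $s$-wave gap $\Delta_{max}\cos^42\phi$, which Ref.~\onlinecite{Gas} rejects on the basis of peak positions and the B$_{1g}$ onset. With $p=\cos2\phi$, give it the continuous vertices
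\begin{equation}
\gamma_{B_{1g}}=p|p|^3\sqrt w,\qquad
\gamma_{B_{2g}}=\sin2\phi\,\sqrt{(1+p^2)(1+p^4)\,w},\qquad
w=\frac{4|p|^3}{\sqrt{(1+p^2)(1+p^4)}} .
\end{equation}
On the first octant put $\cos2\psi=p^4$. Then $d\psi=w\,d\phi$, and the two measures $\mu_2$ become those of the gap $\Delta_{max}|\cos2\psi|$ with the vertices $\cos2\psi$ and $\sin2\psi$. The B$_{1g}$ and B$_{2g}$ spectra of this $s$-wave state are therefore exactly those of the $d$-wave model. This includes the $\omega^3$ law and both peak positions. By Theorem 1, however, no vertex lets the $s$-wave state reproduce a nonzero A$_{1g}$ spectrum of the $d$-wave model.

Theorem 1 also gives an exact form to the question raised in Refs.~\onlinecite{Kra,Gas}. \emph{An active spectrum is the A$_{1g}$ spectrum of a simple sheet if and only if $v=0$ and $\rho$ has no point masses.} On a simple sheet each gap value is taken only at symmetry-related points, so both conditions hold. Conversely, if they hold, the relation
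\begin{equation}\label{quant}
\rho\big((\Delta(\phi),\Delta_{max}]\big)=\frac{4\phi}{\pi}\,\rho\big((0,\Delta_{max}]\big)
\end{equation}
defines a strictly decreasing gap. With the vertex $\bar\gamma(\Delta(\phi))$ it reproduces the spectrum. By Theorem 1 both conditions are properties of the spectrum, and the gap (\ref{quant}) is the only possible one, almost everywhere in $\phi$.

Different vertices on sheets of equal gap, as in the mass fluctuation picture \cite{Kra}, give $v>0$. So can a warped sheet or a nonmonotonic gap. If these effects contribute to an active spectrum, no choice of harmonics on a simple sheet can imitate them exactly.

In particular, a simple sheet has the gap $\Delta_{max}|\cos2\phi|$ if and only if its active spectrum yields $d\rho\propto d\Delta/\sqrt{\Delta_{max}^2-\Delta^2}$. The A$_{1g}$ spectrum cannot distinguish this gap from its rotation by $45^\circ$. Once $\rho$ is known, however, the B$_{2g}$ spectrum gives $\gamma_{B_{2g}}^2$ as a function of $\Delta$. A continuous B$_{2g}$ vertex vanishes on the axes, so a nonzero limit at $\Delta\to0$ places the nodes on the diagonals.

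The response does not see the sign of the gap, but smoothness supplies it. For the distribution above, the weight of states with $0<\Delta<\epsilon$ is $O(\epsilon)$. A real gap with a continuous second derivative that touches zero without changing sign is at most quadratic near that point. It would give a weight of at least order $\sqrt\epsilon$. A real, smooth gap with this distribution must therefore change sign.

The theorems apply at each temperature separately. They fix $\Delta_{max}(T)$ without identifying it with half the B$_{1g}$ peak frequency. That identification underlies the ratio $2\Delta/k_BT_c=7.6\pm0.4$ reported for Tl-2201, and final state interactions can invalidate it \cite{Chu}.

Equation~(\ref{I}) covers Lorentzian phonon lines, a Drude background and division by a rational normal-state spectrum. It also covers the RPA form $\Phi=\chi/(1+\Pi\chi)$, used with constant $\Pi$ in Ref.~\onlinecite{Chu}. A rational $\Pi(\omega)$ describes a damped collective mode that couples through the form factor of the vertex. By Theorem 2, such a mode cannot be exactly imitated by higher harmonics of an active vertex, and it does not hide the gap distribution.

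These statements are limited to the model of Eqs.~(\ref{chi}) and (\ref{I}). Impurity scattering, strong-coupling self-energies, energy dependence of the density of states, and interactions with further independent form factors are not included. The mechanisms of Refs.~\onlinecite{Ven,Mtl,Puv} are therefore not covered in general. We do not claim that the measured spectra of Tl-2201 belong to the model, or that the observed A$_{1g}$ intensity has been explained.

The proofs rely on analytic continuation, and stability is established only in the setting of Theorem 3. Its constant $C$ is not estimated and may be large. For example, $\bar\Delta$ in Eq.~(\ref{asym}) equals $0.82\,\Delta_{max}$ for $\cos2\phi$ and $0.79\,\Delta_{max}$ for $\cos^42\phi$, so this number alone discriminates poorly. A practical test should fit the full line shape, including its tail.

In conclusion, within the standard theory one actively screened Raman spectrum determines both the gap distribution and the mean and variance of the vertex, up to the trivial change (\ref{equiv}). It thereby decides whether a simple sheet suffices and whether the gap on that sheet has the $\cos2\phi$ form. The B$_{1g}$ and B$_{2g}$ spectra cannot decide either question unless a vertex is assumed.

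\begin{table}[h]
\caption{Information contained in one spectrum above $2\Delta_{max}$ when the vertex is unknown.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lcll}
Spectrum & Temperature & Determined & Theorem\\
\hline
Inactive (B$_{1g}$, B$_{2g}$) & $T\ge0$ & only the product $v\rho$ & 1(b)\\
Active (A$_{1g}$, XX, X$'$X$'$) & $T\ge0$ & $\rho$, $\bar\gamma$, $v$, up to Eq.~(\ref{equiv}) & 1(a)\\
Active, distorted as in Eq.~(\ref{I}) & $T>0$ & normalized $\rho$; presence of dressing & 2\\
Active, finitely many harmonics & $T>0$ & all $d_m$ and $g_n$, Lipschitz stably & 3\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
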